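\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\begin{document}
\title{On the Exact Masses of the Universal Hypermultiplet in Heterotic M-theory with Gaugino Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We derive the four-dimensional masses of the universal hypermultiplet scalars $(V,\sigma,\zeta,\bar\zeta)$ of 5D heterotic M-theory, to all orders in the background $\zeta$ field and in the warping. Backreaction and mixing with the metric and the graviphoton are included. The condensates enter through boundary conditions built from two arbitrary holomorphic superpotentials, which reproduce the known four-dimensional supersymmetric vacua at leading order. On the resulting vacua, of curvature radius $1/c$, the complete scalar spectrum is $m^2=M^2\pm cM-2c^2$. Here $M$ is an eigenvalue of one self-adjoint first-order operator, whose eigenfunctions are given by Legendre functions of order $4/5$. For fixed condensates we obtain four towers of masses as explicit functions of the graviton masses, for any Calabi--Yau threefold.

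\section{Introduction}

Ho\v rava--Witten theory \cite{HW} on a Calabi--Yau threefold gives a five-dimensional gauged supergravity on an interval \cite{LOSW}. For every threefold its bosonic fields include the metric, the graviphoton $A$, the volume $V$, an axion $\sigma$ and a complex scalar $\zeta$. Define the one-forms
\begin{equation}
e_1=\frac{dV}{V},\qquad e_2=\frac{d\sigma-i(\zeta d\bar\zeta-\bar\zeta d\zeta)-2\alpha A}{V},\qquad e_3+ie_4=\frac{2\,d\zeta}{\sqrt V}.
\end{equation}
On the interval $z_1\le z\le z_2$, the action multiplied by $\kappa_5^2$ is
\begin{equation}\label{action}
\int\!\sqrt{-g}\Big(R-\frac12\sum_a e_a^2-\frac32F^2-U\Big)
+\Big[\int\!\sqrt{-g_4}\Big(2K-\frac{\sqrt2\,\alpha T}{V}\Big)\Big]_{z_1}^{z_2},
\end{equation}
with $U=\alpha^2/3V^2$ and $\alpha>0$. On both walls $A_\mu=0$, and the extrinsic curvature $K$ refers to the unit normal $N$ pointing towards increasing $z$. Without condensates, $T=1$ and $\zeta$ is constant on the walls. We omit the Chern--Simons and boundary Yang--Mills terms, which do not enter the linearized equations of the bulk fields.

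A gaugino condensate gives $\zeta$ a gradient across the interval \cite{AM}. Ahmed \cite{Ahmed} expanded the sigma model on such a background, with the metric and graviphoton held fixed, and obtained a position-dependent $4\times4$ mass matrix.\footnote{The matrix displayed in \cite{Ahmed} is not symmetric, and some of the quoted eigenvalues are complex, for instance at $C=1$. In the notation of that paper, the quadratic form preceding the matrix has eigenvalues $-\alpha^2/24V^2$ times $21+15C^2\pm\sqrt{121+126C^2+81C^4}$ and $13+3C^2\pm3\sqrt{1+6C^2+C^4}$.} Its eigenvalues are not the masses seen in four dimensions. Those also depend on the boundary conditions, and on mixing terms of the same order in $\alpha$. A later numerical search for backreacted solutions was unsuccessful \cite{Ahmed2}.

Four-dimensional masses have been studied in two regimes. Without condensates, the graviton tower is known \cite{GSS,Ying}, as are the vector multiplet towers on the universal wall \cite{MN}, and perturbations and stability of that wall are treated in \cite{LSS,GM}. With weak condensates, the two lightest chiral multiplets are described by a four-dimensional supergravity that is exact in the warping \cite{AM,CST}.

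We obtain all the scalar masses of (\ref{action}), light and heavy, at finite condensate strength (Theorem \ref{main}). This requires nonlinear boundary conditions, which we specify in Section \ref{bc}. They are part of the definition of the model, and we do not derive them from eleven dimensions. Theorem \ref{fixed} treats the simpler alternative in which $\zeta$ is prescribed on the walls. It allows any number of K\"ahler moduli and includes the unmodified action of \cite{LOSW}.

\section{The boundary conditions for the non-linear sigma model}\label{bc}

Give each wall a holomorphic function $W(S)$. A flux and a condensate correspond to $W=W_0+\Lambda e^{-\mu S}$. Introduce an auxiliary complex field $\tau$ on the wall, put $p=\sqrt V\tau$ and $S=V-i\sigma-|\zeta|^2+2p\bar\zeta$, and impose
\begin{equation}\label{law}
W(S)=2(p-\zeta),\qquad (V+p\bar\zeta)\,W_S(S)=p,\qquad T=\frac{1-|\tau|^2}{1+|\tau|^2}.
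\end{equation}
A constant $W$ gives $\tau=0$ and the walls of \cite{LOSW}. The first two equations follow Bryant's construction of horizontal holomorphic curves in a twistor space \cite{Bryant}, in coordinates like those of \cite{NPV}. The third is modelled on the relation between tension and gravitino twist in gauged supergravity \cite{BB}. The detuning of a tension by a wall superpotential is discussed in \cite{Falk}.

We need the differentials of (\ref{law}). Define
\[
X(e)=e_1-ie_2+\tau(e_3-ie_4),\qquad Z(e)=e_3+ie_4-\tau(e_1+ie_2).
\]
The definition of $S$ and the first equation give $dS-\bar\zeta\,dW=VX$. The second then gives $dW=pX$, which is
\begin{equation}\label{dtau}
2\,d\tau=e_3+ie_4+\tau^2(e_3-ie_4)-i\tau e_2 .
\end{equation}
Differentiating $p/V=W_S/(1-\bar\zeta W_S)$ and using (\ref{dtau}), we find
\begin{equation}\label{plane}
Z=\nu X,\qquad \nu=\frac{2V^{3/2}W_{SS}}{(1-\bar\zeta W_S)^3}.
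\end{equation}
The denominator is nonzero because $(V+p\bar\zeta)(1-\bar\zeta W_S)=V$. Thus the boundary values of the scalars lie on a surface with tangent plane (\ref{plane}).

Set $n_1=T$, $n_2=0$ and $n_3+in_4=2\tau/(1+|\tau|^2)$. By (\ref{dtau}), $d(T/V)=-n_ae_a/V$. Varying the metric, and varying the scalars along the surface, gives the remaining boundary conditions:
\begin{gather}
K_{\mu\nu}=\frac{\alpha T}{3\sqrt2\,V}\,g_{\mu\nu},\label{israel}\\
e_a(N)-\sqrt2\,\alpha\, n_a/V\quad\text{is orthogonal to the plane (\ref{plane})}.\label{neumann}
\end{gather}

\section{The background $V$ and $\zeta$ fields}

Let $\gamma$ be the maximally symmetric metric with $R_{\mu\nu}=-3c^2\gamma_{\mu\nu}$, $c\ge0$. Primes denote $d/dz$. Consider
\begin{equation}\label{bg}
ds^2=a^2(\gamma+dz^2),\qquad V=a^6,\qquad \zeta'=3ca^3,\qquad e_2=F=0 .
\end{equation}
Write $h=a'/a$, $w=\alpha/(3\sqrt2\,a^5)$ and $\theta=5cz$. For $c>0$ we choose $w=c/\sin\theta$ with $0<\theta<\pi$. For $c=0$ we choose $w=1/5z$. In both cases
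\begin{equation}\label{ids}
h=w\cos\theta,\qquad c=w\sin\theta,\qquad w'=-5hw,\qquad h'=-5w^2 .
\end{equation}
Since $a^2U=6w^2$, the two Einstein equations and the $V$ equation read
\[
12(h^2+c^2)=18(h^2+c^2)-6w^2,\qquad h^2+c^2-h'=6(h^2+c^2),
\]
\[
6h'+18h^2=-18c^2-12w^2 .
\]
They hold by (\ref{ids}), and the $\zeta$ equation is $(a^{-3}\zeta')'=0$. This is a curved wall of the type studied in \cite{curved}, and we claim no novelty for the bulk solution. The ratio $e_3/e_1$ of the two gradients is $\tan\theta$, which need not be small.

If $\tau=\tan(\theta/2)$ on a wall, then (\ref{israel}) holds and the vector in (\ref{neumann}) vanishes. By a \emph{condensate vacuum} we mean a solution (\ref{bg}) that obeys (\ref{law}) on both walls with $\tau_i=\tan(\theta_i/2)$, possibly after multiplying $\zeta,\tau_i,W_1,W_2$ by a common phase. The boundary values $\sigma_1,\sigma_2$ are independent because of the Wilson line of $A$.

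Such vacua exist at any strength. Choose $c>0$, any $0<\theta_1<\theta_2<\pi$, $\sigma_i=0$ and $\zeta>0$. For given $\mu_i\neq0$, equations (\ref{law}) are then solved by a choice of the constants $W_0$ and $\Lambda$ on each wall.

They also continue the known vacua. Restore the phase through a complex constant $q$ with $\sin\theta=|q|V^{5/6}$. For $\theta<\pi/2$,
\[
\tau=\frac{qV^{5/6}}{1+\cos\theta},\qquad \frac{d\zeta}{dV}=\frac{qV^{1/3}}{2\cos\theta}.
\]
Scale $W_i$, $q$ and $\zeta$ by $\epsilon$, and divide the first two equations of (\ref{law}) by $\epsilon$. The result is smooth in $\epsilon^2$. At $\epsilon=0$ we have $S_i=V_i-i\sigma_i$, one equation fixes $\zeta(z_1)$, and the others are
\[
\partial_SW_i=\tfrac12qV_i^{1/3},\qquad W_2-W_1=\tfrac14q\,(V_2^{4/3}-V_1^{4/3}).
\]
Eliminating $q$ gives the supersymmetry conditions $\partial_i\mathcal W+\mathcal W\,\partial_i\mathcal K=0$ for
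\begin{equation}\label{4d}
\mathcal K=-3\ln\big(V_2^{4/3}-V_1^{4/3}\big),\qquad \mathcal W=W_2(S_2)-W_1(S_1),
\end{equation}
which is the effective theory of \cite{AM,CST}. By the implicit function theorem, every nondegenerate solution of these conditions continues to an exact condensate vacuum for small $\epsilon$.

\section{The fluctuation equations}

Write $\zeta=\text{const}+(\chi+i\psi)/2$, with $\psi=0$ in the background. After a redefinition of $\sigma$ we have $Ve_2=d\sigma+\psi\,d\chi-2\alpha A$. In longitudinal gauge the general scalar fluctuation is
\begin{gather*}
ds^2=a^2\big[(1+2\Phi)\gamma+(1-4\Phi)dz^2\big],\qquad \delta V=VE_1,\qquad \delta\chi=a^3E_3,\\
\psi=a^3E_4,\qquad \delta(d\sigma-2\alpha A)=d(a^6E_2)+12wa^6\,\Theta\,dz .
\end{gather*}
The traceless $\mu\nu$ Einstein equation has been used to fix $g_{zz}$. The traceless part of (\ref{israel}) says that the walls are not displaced in this gauge. Each fluctuation is a function of $z$ times a generic four-dimensional mode with $\Box_\gamma=m^2$. Masses are thus measured with $\gamma$, which is a constant multiple of the four-dimensional Einstein metric.

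On a wall, (\ref{dtau}) gives
\[
\delta n=\big(-E_3\sin\theta,\ 0,\ E_3\cos\theta,\ E_4\cos\theta-\tfrac12E_2\sin\theta\big).
\]
Since $aN=(1+2\Phi)\partial_z$, the vector in (\ref{neumann}) is $\Pi_a/a$ to first order, where
\begin{equation}\label{Pi}
\begin{aligned}
\Pi_1&=E_1'+6hE_1+6cE_3+12h\Phi,& \Pi_3&=E_3'-3hE_3+3cE_1+12c\Phi,\\
\Pi_2&=E_2'+6hE_2+6cE_4+12w\Theta,& \Pi_4&=E_4'-3hE_4+3cE_2 .
\end{aligned}
\end{equation}
We use these definitions throughout the interval.

The bulk equations separate into equations for $f_e=(E_1,E_3,\Phi)$ and for $f_o=(E_2,E_4,\Theta)$. The $\mu z$ Einstein equation and the $\mu$ component of the Maxwell equation are the constraints
\begin{equation}\label{con}
\Phi'+2h\Phi+hE_1+cE_3=0,\qquad \Theta'+2h\Theta+wE_2=0 .
\end{equation}
The trace of (\ref{israel}) linearizes to the first of these, so it imposes nothing new. The equations for $V$ and $\chi$ and the $zz$ Einstein equation are
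\begin{equation}\label{even}
\begin{aligned}
m^2E_1={}&-E_1''-3hE_1'+(18c^2+24w^2)E_1-6c(E_3'+3hE_3)\\
&-36h\Phi'+48w^2\Phi,\\
m^2E_3={}&-(E_3'+3hE_3+36c\Phi-6cE_1)',\\
m^2\Phi={}&hE_1'+(2w^2-3c^2)E_1+c(E_3'+3hE_3)\\
&+(12w^2+4c^2)\Phi-4h(\Phi'+2h\Phi).
\end{aligned}
\end{equation}
The trace of the $\mu\nu$ equation follows from the Bianchi identity. The equations for $\sigma$, $\psi$ and $A_z$ are
\begin{equation}\label{odd}
\begin{gathered}
m^2E_2=-\Pi_2'+3h\Pi_2,\qquad m^2E_4=-(E_4'+3hE_4)'+6c\Pi_2,\\
m^2\Theta=w\Pi_2 .
\end{gathered}
\end{equation}

\section{Diagonalization and the masses}

Fluctuation equations on domain walls often factorize as in supersymmetric quantum mechanics \cite{DF}. Here both sets factorize through the same operator, and so do the boundary conditions.

\subsection{The bulk equations}
Define
\begin{align*}
Q(E_1,E_3,\Phi)&=(-\Pi_3,\ \Pi_1,\ \Phi_1),\qquad \Phi_1=c\Phi-cE_1+hE_3,\\
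\D(u,v,\phi)&=(-v'+3hv,\ \ u'+6hu+9cv+12w\phi,\ \ wv).
\end{align*}
The three components of $(Q+3c)Qf_e$ are
\[
-\Pi_1'+3h\Pi_1-12c\Phi_1,\qquad -\Pi_3'-6h\Pi_3+9c\Pi_1+12h\Phi_1,\qquad h\Pi_1+c\Pi_3+4c\Phi_1 .
\]
By (\ref{ids}), they equal the right sides of (\ref{even}) plus $24h$, $24c$ and $4h$ times the first constraint, respectively. Similarly,
\[
(\D-3c)f_o=(-\Pi_4,\ \Pi_2,\ wE_4-3c\Theta),
\]
and applying $\D$ once more gives the right sides of (\ref{odd}). Hence
\begin{equation}\label{fact}
(Q+3c)Qf_e=m^2f_e,\qquad \D(\D-3c)f_o=m^2f_o .
\end{equation}

Now make the position-dependent change of variables
\[
\mathcal Rf_e=(E_1\cos\theta+E_3\sin\theta,\ \ E_1\sin\theta-E_3\cos\theta,\ \ \Phi).
\]
If $\mathcal Rf_e=(u,v,\phi)$, then (\ref{ids}) and $\theta'=5c$ give
\[
\mathcal RQf_e=(v'-3hv+cu,\ \ -u'-6hu-8cv-12w\phi,\ \ c\phi-wv).
\]
That is, $\mathcal RQ=(c-\D)\mathcal R$. We therefore combine all six fields into one complex triple, and define an antilinear operator:
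\[
f=(u,v,\phi)=\mathcal Rf_e+if_o,\qquad \M f=\overline{(2c-\D)f}.
\]
Then
\begin{equation}\label{Mc}
(\M-c)f=\mathcal RQf_e+i(\D-3c)f_o,
\end{equation}
and (\ref{con}) and (\ref{fact}) become
\begin{equation}\label{system}
\phi'+2h\phi+wu=0,\qquad (\M+2c)(\M-c)f=m^2f .
\end{equation}

\subsection{The boundary conditions}
With $\tau=\tan(\theta/2)$ we have $u+\tau v=\overline{X(E)}$ and $\tau u-v=\overline{Z(E)}$. So (\ref{plane}) reads
\begin{equation}\label{line}
(1+\tau\bar\nu)\,v=(\tau-\bar\nu)\,u .
\end{equation}
Next, for any real four-vector $E$,
\[
(1+\tau^2)\,\Pi\cdot E=\mathrm{Re}\big[\overline{X(\Pi)}X(E)+\overline{Z(\Pi)}Z(E)\big].
\]
Hence (\ref{neumann}) is $\overline{X(\Pi)}+\nu\overline{Z(\Pi)}=0$. By (\ref{Mc}), the components $(E_1,\dots,E_4)$ of $(\M-c)f$ are $G=(-\Pi_3,-\Pi_4,\Pi_1,\Pi_2)$. These satisfy $Z(G)=\overline{X(\Pi)}$ and $X(G)=-\overline{Z(\Pi)}$, so (\ref{neumann}) is $Z(G)=\nu X(G)$. The full set of boundary conditions therefore says that \emph{both $f$ and $\M f$ obey} (\ref{line}).

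\subsection{The eigenvalues}
The graviton modes solve
\begin{equation}\label{grav}
Y''+3hY'=-\lambda Y,\qquad Y'(z_1)=Y'(z_2)=0 .
\end{equation}
Let $\lambda_1<\lambda_2<\cdots$ be the nonzero eigenvalues, and put $k_n=\sqrt{\lambda_n+9c^2/4}$. Let $\mathcal S_M$ be the real span of the two functions
\begin{equation}\label{leg}
\phi_M^{\pm}=(\sin\theta)^{-4/5}\,P^{\pm4/5}_{M/5c}(\cos\theta).
\end{equation}
For $c=0$ use $z^{-4/5}J_{\pm4/5}(|M|z)$ instead, or $1$ and $z^{-8/5}$ if also $M=0$.

\begin{theorem}\label{main}
For any holomorphic $W_1,W_2$ and any condensate vacuum, the complete scalar spectrum of the action (\ref{action}) is
\begin{equation}\label{masses}
m_{j\pm}^2=M_j^2\pm cM_j-2c^2,\qquad 0\le M_1\le M_2\le\cdots\to\infty .
\end{equation}
The numbers $\pm M_j$ are the real values of $M$ for which a nonzero $\phi\in\mathcal S_M+i\mathcal S_{-M}$ satisfies
\begin{equation}\label{quant}
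(1+\tau_i\bar\nu_i)(M\bar\phi-2c\phi)=(\tau_i-\bar\nu_i)(\phi'+2h\phi)\quad\text{at }z_i,\quad i=1,2,
\end{equation}
counted with the real dimension of the space of solutions. Every mass obeys the Breitenlohner--Freedman bound $m^2\ge-9c^2/4$. Whatever the superpotentials, for $n\ge2$,
\begin{equation}\label{bounds}
k_{n-1}-\tfrac52c\ \le\ M_{2n+1}\ \le\ M_{2n+2}\ \le\ k_{n+1}+\tfrac52c .
\end{equation}
\end{theorem}

\begin{proof}
Use the real inner product with norm $\|f\|^2=\int a^3(|u|^2+|v|^2+12|\phi|^2)\,dz$. Integration by parts gives
\[
\langle\M f,g\rangle-\langle f,\M g\rangle=\mathrm{Re}\,\big[a^3(v_fu_g-u_fv_g)\big]_{z_1}^{z_2}.
\]
At each wall the complex line (\ref{line}) is a maximal isotropic subspace of this form. Also, $\M$ is a regular Dirac system in $(u,v)$ plus bounded symmetric terms. It is therefore self-adjoint with the conditions (\ref{line}).

The constraint in (\ref{system}) says that $f$ is orthogonal to all triples
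\[
\big(\eta,\ 0,\ -(\eta'+6h\eta)/12w\big),\qquad \eta\in C_c^\infty((z_1,z_2),\mathbb C).
\]
These are annihilated by $\D$, so $\M$ preserves their closed span and is bounded on it. Hence $\M$ restricts to a self-adjoint operator on the constrained space. There its graph norm controls $u'$, $v'$ and $\phi'$, so its resolvent is compact and its eigenvectors are complete. Since $\M(if)=-i\M f$, the eigenvalues come in pairs $\pm M_j$.

We showed above that the physical boundary conditions define the domain of $\M^2$. Thus (\ref{system}) gives (\ref{masses}). The bound \cite{BF} follows from $m^2=(M\pm c/2)^2-9c^2/4$.

Now let $\M f=Mf$. The constraint and the third component give
\[
wu=-(\phi'+2h\phi),\qquad wv=2c\phi-M\bar\phi .
\]
The first component then holds identically, and (\ref{line}) becomes (\ref{quant}). The real part of the second component says that $\mathrm{Re}\,\phi$ solves
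\begin{equation}\label{master}
\phi''+13h\phi'+(M+9c)(M-4c)\phi=0 .
\end{equation}
The imaginary part gives the same equation for $\mathrm{Im}\,\phi$, with $M\to-M$. For $c>0$, (\ref{master}) is the associated Legendre equation of degree $M/5c$ and order $4/5$ for $(\sin\theta)^{4/5}\phi$. For $c=0$ it is Bessel's equation for $z^{4/5}\phi$. This gives (\ref{leg}).

To prove (\ref{bounds}), compare with the conditions $v=0$ on both walls. For real $f$ these read $(M-2c)\phi=0$. So either $M=2c$, with two solutions, or $\phi$ is a Dirichlet eigenfunction of (\ref{master}). The substitution $\phi=a^{-5}Y'$ maps the nonconstant modes (\ref{grav}) bijectively to the Dirichlet solutions of
\[
\phi''+13h\phi'+(\lambda-40c^2)\phi=0 .
\]
Hence $\lambda_1>40c^2$, and the eigenvalues of $2c-\D$ in the comparison problem are
\begin{equation}\label{ref}
2c,\quad 2c,\quad -\tfrac52c\pm k_n\quad(n\ge1).
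\end{equation}
Let $M_j^0$ be their absolute values in increasing order. As $k_1>13c/2$, both $M^0_{2n+1}$ and $M^0_{2n+2}$ lie within $5c/2$ of $k_n$. The numbers $M_j^2$ and $(M_j^0)^2$ are the min--max values of the Hermitian form $\|(2c-\D)f\|^2$ on two domains. The intersection of these domains has complex codimension at most two in each. Therefore $M^0_{j-2}\le M_j\le M^0_{j+2}$, which gives (\ref{bounds}).
\end{proof}

In general (\ref{quant}) is the vanishing of a real $4\times4$ determinant. For real $\nu_i$ it factorizes, and the $M_j$ are the absolute values of the roots of
\begin{gather*}
L_1[\phi_M^+]\,L_2[\phi_M^-]=L_1[\phi_M^-]\,L_2[\phi_M^+],\\
L_i[\phi]=\big[(1+\tau_i\nu_i)(M-2c)\phi-(\tau_i-\nu_i)(\phi'+2h\phi)\big]_{z=z_i}.
\end{gather*}

The result passes two checks. First, (\ref{masses}) is the mass relation of an $AdS_4$ chiral multiplet with fermion mass $M_j$ \cite{BF}, although only bosonic equations were used. Second, take weak exponential condensates with $\mu_1V_1=\mu_2V_2=\ell$. At leading order $\nu=-2\ell\tau$, $\tau h=c/2$, and the light modes are $\phi=1$ and $\phi=a^{-8}$. Then (\ref{quant}) gives $|M|/c=3+2\ell$ and $1+6\ell$. These are the ratios of the two fermion masses to the gravitino mass parameter in the theory (\ref{4d}).

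\section{Fixed condensates and general Calabi--Yau spaces}

Now replace (\ref{law}) by prescribed constant values of $\zeta$ and $T$ on each wall. The background (\ref{bg}) solves the boundary conditions when $T_i=\cos\theta_i$. For $c>0$ the tensions are therefore detuned.

We also admit the shape moduli $b^I$ and vectors $A^I$ of an arbitrary threefold, with positive metric $G_{IJ}(b)$ \cite{LOSW}. In the action this means
\[
\tfrac32F^2\to G_{IJ}(F^IF^J+\partial b^I\partial b^J),\qquad \alpha A\to\alpha_IA^I,\qquad U=\frac{G^{IJ}\alpha_I\alpha_J}{2V^2}.
\]
On each wall $\alpha T$ may be replaced by any function of $b$. We consider any regular solution of the form (\ref{bg}), with $b=b(z)$; the identities (\ref{ids}) need no longer hold. The BPS walls of \cite{LOSW}, where $\alpha T\to\alpha_Ib^I$, are all of this form with $c=0$.

\begin{theorem}\label{fixed}
On every such background, each nonzero graviton eigenvalue $\lambda_n$ of (\ref{grav}) gives four real scalar modes. Their masses are
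\begin{equation}\label{closed}
m^2=\lambda_n+9c^2\pm6c\sqrt{\lambda_n+9c^2/4},
\end{equation}
each sign occurring twice. For the action (\ref{action}) the only other scalar modes have $m^2=0,\,0,\,10c^2,\,18c^2$.
\end{theorem}

\begin{proof}
The modes below are modelled on the scalar modes of Freund--Rubin compactifications, whose masses have the same form \cite{DFGHM}. Put $\omega=\frac16\ln V$ and $\hat g=e^{-2\omega}g$, so that the background is the product $\gamma+dz^2$. For $\psi=e_2=F=0$ the field equations, with contractions taken in $\hat g$, are
\begin{gather*}
\hat R_{AB}=3\hat\nabla_A\hat\nabla_B\omega+15\,\partial_A\omega\,\partial_B\omega+G_{IJ}\partial_Ab^I\partial_Bb^J\\
\hspace{4cm}+\tfrac12e^{-6\omega}\big[\partial_A\chi\,\partial_B\chi-\tfrac16\hat g_{AB}(\partial\chi)^2\big],\\
\hat\nabla\cdot(e^{-3\omega}\partial\chi)=0,\qquad
\hat\Box\omega+3(\partial\omega)^2+\tfrac1{12}e^{-6\omega}(\partial\chi)^2=e^{-10\omega}H(b),\\
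\hat\Box b+3\,\partial\omega\cdot\partial b=e^{-10\omega}\tilde H(b).
\end{gather*}
Here $\hat\Box b$ is the covariant sigma model Laplacian, and the form of $H$ and $\tilde H$ will not matter. The background obeys
\begin{equation}\label{gen}
3h'+15(h^2+c^2)+G_{IJ}b'^Ib'^J=0,\qquad 6h'+18(h^2+c^2)=-2a^2U .
\end{equation}
The Dirichlet equation for $\phi=a^{-5}Y'$ gains the term $-\frac83G_{IJ}b'^Ib'^J\phi$, so $\lambda_1>40c^2$ still holds.

Fix a mode $Y$ with $\lambda=\lambda_n$. Let $\rho$ be either root of $\rho(\rho-3c)=\lambda$, and set $m^2=\rho(\rho+3c)$. This is (\ref{closed}). Since $\lambda>40c^2$, we have $\rho\ne0,-3c,-5c$.

\emph{Modes of $V$ and $\chi$.} Take
\begin{gather*}
\hat g=(1+2r_1Y)\gamma+(1+10r_2Y+2r_3Y'')\,dz^2,\\
\delta\omega=r_2Y+r_3hY',\qquad \delta b=r_3b'Y',\qquad \delta\chi=r_4a^3Y' .
\end{gather*}
The $r_3$ terms are a reparametrization of $z$ at each four-dimensional point, and the $r_2$ terms leave $e^{-10\omega}\hat g_{zz}$ unchanged. Hence no derivatives of $H$ or $\tilde H$ survive. By (\ref{grav}) and (\ref{gen}), the linearized equations reduce to
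\[
\begin{array}{ll}
\mu\nu\text{ traceless:}& 2r_1+8r_2-\lambda r_3=0,\\
\mu\nu\text{ trace:}& (m^2-\lambda-18c^2)r_1+c\lambda r_4=0,\\
\mu z:& r_1+r_2-5c^2r_3+cr_4=0,\\
\chi:& (m^2-\lambda)r_4+36cr_1=0,\\
b:& m^2r_3+4r_1-2r_2=0,\\
\omega\text{ and }zz:& (m^2-\lambda+30c^2)r_2+12c^2r_1-c\lambda r_4=0,
\end{array}
\]
where each line has been simplified with the preceding ones. All six are solved by
\[
r_1=\rho(\rho+5c),\qquad r_2=-\rho(\rho-c),\qquad r_3=-6,\qquad r_4=-6(\rho+5c).
\]
The boundary conditions require $\delta\chi=0$ and $\hat K_{\mu\nu}=0$, and they prescribe $e^{5\omega}\hat g_{zz}^{-1/2}(\omega',b')$ as a function of $b$. All of them hold because $Y'=0$ on the walls.

\emph{Modes of $\sigma$ and $\psi$.} Take $A^I_\mu=0$ and
\[
\psi=a^3Y',\qquad m^2\delta\sigma=\rho a^6(\lambda Y+6hY'),\qquad m^2\delta A^I_z=-\tfrac12\rho a^{-4}G^{IJ}\alpha_JY' .
\]
The second identity in (\ref{gen}) gives $\Pi_2=e_2(\partial_z)=\rho Y'$. The $\sigma$ and $\psi$ equations are still the first two of (\ref{odd}), and they hold because $m^2-\lambda=6c\rho$. The $z$ component of the Maxwell equation is $2m^2a^4G_{IJ}\delta A_z^J=-\alpha_I\Pi_2$, which holds by construction. Its $\mu$ component then reduces to the $\sigma$ equation. The boundary conditions $\psi=\Pi_2=0$ hold as well. The two roots $\rho$ thus give four independent modes.

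\emph{Completeness for the action (\ref{action}).} For $c=0$ this is the comparison problem (\ref{ref}). For $c>0$, the conditions $E_3=E_4=\Pi_1=\Pi_2=0$ again say that $f$ and $\M f$ obey the same self-adjoint condition, now $E_3=E_4=0$. It suffices to find the eigenvalues of $\D$ and $Q$. For $f_o$, (\ref{fact}) and (\ref{ref}) give $m^2=0$ twice and (\ref{closed}) once.

For $f_e$, put $x=6\Phi-E_1$ and $y=E_3$. Given the constraint, $Qf_e=\rho f_e$ is equivalent to
\[
(\rho-3c)x=y'+3hy,\qquad \rho y=-x',\qquad(\rho+5c)\Phi=cx+hy .
\]
If $y\not\equiv0$, then $y\propto Y_n'$ and $\rho(\rho-3c)=\lambda_n$, and $y$ determines $x$ and $\Phi$. If $y\equiv0$, then $x$ is constant. For $x\ne0$ we get $\rho=3c$, $\Phi=x/8$ and $m^2=18c^2$. For $x=0$ we get $\rho=-5c$, $\Phi\propto a^{-8}$ and $m^2=10c^2$.
\end{proof}

\section{Conclusion}

The coupled fluctuations of $(V,\sigma,\zeta,\bar\zeta)$, the metric and the graviphoton on the backreacted $\zeta$ background reduce to the single equation (\ref{master}). With the boundary conditions (\ref{law}), all scalar masses are given by (\ref{masses}) and (\ref{quant}). None violates the Breitenlohner--Freedman bound, for any superpotentials and any condensate strength. For fixed condensates the masses take the closed form (\ref{closed}). In particular, on every BPS wall of \cite{LOSW}, each massive graviton is exactly degenerate with four scalars.

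These results are exact in the classical two-derivative theory. We have not constructed the fermionic terms accompanying (\ref{law}), and for $h^{1,1}>1$ we have not determined the remaining towers of the shape moduli.

\end{document}
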